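\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ginc}{\gamma_{\rm inc}}
\newcommand{\gdec}{\gamma_{\rm dec}}
\newcommand{\amax}{\alpha_{\max}}
\newcommand{\abar}{\bar{\alpha}}

\title{Direct search based on simple decrease in random subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
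\maketitle

\begin{abstract}
A basic direct-search method accepts any trial point that lowers the objective, enlarges its stepsize after a success and reduces it after a failure. Worst-case analyses on nonconvex problems replace this simple decrease rule by a sufficient decrease condition, and their bounds blow up as the condition is relaxed. For the simple rule, which is also that of the $(1+1)$ evolution strategy, no such bound appears to be known.

In this paper, we show that sufficient decrease is unnecessary when polling takes place in Gaussian or random orthogonal subspaces. Using only comparisons, and no information about the problem, the method reduces the gradient norm below $\epsilon$ in $\calO(nL\Delta\epsilon^{-2})$ evaluations, in expectation and with high probability. Here $n$ is the dimension, $L$ the Lipschitz constant of the gradient and $\Delta$ the initial optimality gap. The same method adapts to H\"older gradients, convexity and the Polyak--\L{}ojasiewicz inequality. With Gaussian subspaces, $nL$ can be replaced by a bound on the nuclear norm of the Hessian, which removes the explicit dependence on $n$. These guarantees fail for lattice directions. By contrast, we prove that under sufficient decrease a deterministic coordinate search needs only $\calO(n\ln^2(n)\,\epsilon^{-2})$ evaluations.
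\end{abstract}

\section{Introduction}
\label{sec:intro}

We study the unconstrained problem
\begin{equation}
\label{eq:pb}
\min_{x\in\R^n} f(x),
\end{equation}
where $f$ is continuously differentiable, possibly nonconvex, and accessible only through its values. Direct-search methods address~\eqref{eq:pb} by polling a few points around the current iterate, at a distance set by a stepsize that reacts to past successes and failures. In the classical schemes~\cite{HJ61}, a poll succeeds as soon as it finds a lower value. This rule, called \emph{simple decrease}, has no parameter and is unaffected by increasing transformations of $f$. It does not ensure convergence on its own, because the method may keep accepting steps that gain almost nothing. Two remedies are standard~\cite{KLT03}. One confines the iterates to a mesh~\cite{AD06,Tor97} and gives asymptotic results. The other requires a \emph{sufficient decrease} of at least $c/2$ times the squared step length, for some $c>0$.

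The complexity theory of direct search rests on the second remedy. Vicente~\cite{Vic13} proved that $\calO(n^2\epsilon^{-2})$ evaluations suffice to reach a point with $\|\nabla f(x)\|\le\epsilon$. Gratton et al.~\cite{GRVZ15} lowered this to $\calO(n\epsilon^{-2})$ with random unit directions. Roberts and Royer~\cite{RR23} extended the result to random subspaces and to unbounded directions, such as Gaussian ones. These bounds are all proportional to $1/c$ as $c\to0$. They are therefore void for simple decrease, and weak for small constants such as the one used in the experiments of~\cite{RR23}, which is of order $10^{-5}$.

The case $c=0$ with random directions has a long history of its own. It is the setting of adaptive stepsize random search~\cite{SS68} and of the $(1+1)$ evolution strategy with the one-fifth success rule~\cite{Rec73}. Linear rates for the latter are known on strongly convex and on positively homogeneous objectives~\cite{AAGM22,MFSA24}. For general objectives with bounded level sets, Glasmachers~\cite{Gla20} proved the existence of a critical limit point, without a rate. Diouane et al.~\cite{DGV15} made evolution strategies globally convergent by adding a sufficient decrease test. Other comparison-based methods have complexity guarantees, but they do not let successes and failures control the stepsize in this way: they prescribe a schedule~\cite{BGR20}, scan a range of radii~\cite{Gol20}, or first estimate the gradient direction~\cite{SX26,Tao24}. To our knowledge, no worst-case bound is available for the basic method on smooth nonconvex functions.

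In this paper, we prove such a bound, and it has the same order as the best one known under sufficient decrease. We take the algorithm of~\cite{RR23} with Gaussian or orthogonal subspaces and allow any $c\ge0$. Our only condition on its parameters is that the stepsize tends to grow on a linear function; convergence can fail when it tends to shrink. We show that the expected number of evaluations is
\begin{equation}
\label{eq:intro}
\calO\left(n(L+c)\Delta\,\epsilon^{-2}\right),
\end{equation}
plus a logarithmic term due to the initial stepsize. This covers the $(1+1)$ evolution strategy and the two-direction method of~\cite{GRVZ15} with $c=0$. The bound follows from a general result (Theorem~\ref{th:main}) which says, informally, that the method performs as if it had been given the largest stepsize at which $f$ looks linear. Rates for several other function classes, including dimension-free ones, follow without any change to the algorithm.

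The analysis is based on an anti-concentration property. A random trial point is unlikely to have both a large gradient and a value just below the current one, \emph{however large the stepsize is}. Frequent successes at large stepsizes must thus produce real progress, which is what sufficient decrease is meant to enforce. The closest precursor of this idea is in~\cite{Gla20}, where a high success probability is converted into a reduction of the volume of the level set. Our control of the stepsize through a logarithmic potential follows~\cite{AAGM22}; see also~\cite{CS18,GRVZ15}.

The paper proceeds as follows. Section~\ref{sec:ds} describes the algorithm and shows how simple decrease can fail. Section~\ref{sec:main} contains the main results. Section~\ref{sec:det} shows that, when sufficient decrease is imposed, randomization is not needed to obtain a nearly linear dependence on $n$.

\paragraph{Notation} We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_*$ for the nuclear norm, that is, the sum of the singular values. The coordinate vectors are $e_1,e_2,\dots$, and $z$ always denotes a standard Gaussian vector in $\R^n$.

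\section{Direct-search framework and the role of sufficient decrease}
\label{sec:ds}

This section presents the method under study, then recalls what is known for $c>0$ and what goes wrong for $c=0$.

\subsection{Direct search in random subspaces}
\label{subsec:algo}

Algorithm~\ref{algo:ds} is the method of~\cite{RR23} with a fixed polling set in the reduced space. We additionally allow $c=0$ and $\amax=\infty$. When several directions are acceptable, any of them may be selected on the basis of the information gathered so far. Both opportunistic and complete polling are thus covered.

\begin{algorithm}[h!]
\DontPrintSemicolon
\textbf{Inputs}: $x_0\in\R^n$, $0<\alpha_0\le\amax\le\infty$ with $\alpha_0$ finite, $c\ge0$, $0<\gdec<1<\ginc$, a set $\calD\subset\R^r$ of $m$ unit vectors.\;
\For{$k=0,1,\dots$}{
Draw a matrix $P_k\in\R^{r\times n}$.\;
If some $d_k\in\calD$ satisfies
\begin{equation}
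\label{eq:dec}
f(x_k+\alpha_kP_k^\T d_k)<f(x_k)-\frac c2\alpha_k^2\|P_k^\T d_k\|^2,
\end{equation}
the iteration is \emph{successful}: set $x_{k+1}:=x_k+\alpha_kP_k^\T d_k$ and $\alpha_{k+1}:=\min\{\ginc\alpha_k,\amax\}$.\;
Otherwise, set $x_{k+1}:=x_k$ and $\alpha_{k+1}:=\gdec\alpha_k$.\;
}
\caption{Direct search in random subspaces.\label{algo:ds}}
\end{algorithm}

Unless stated otherwise, each $P_k$ is drawn independently of the past from one of two ensembles.
\begin{itemize}
\item \emph{Gaussian}: the entries of $P_k$ are independent $\mathcal N(0,1)$ variables. Each direction $P_k^\T d$ is then distributed as $z$.
\item \emph{Orthogonal}, for $n\ge2$ and $r\le n$: $P_k$ is $\sqrt n$ times the first $r$ rows of a uniformly distributed orthogonal matrix. Each direction $P_k^\T d$ is then uniform on the sphere of radius $\sqrt n$.
\end{itemize}
These differ from the ensembles in~\cite{RR23} by a factor $\sqrt r$, which can be absorbed into the stepsize. Let $\calF_k$ be the $\sigma$-algebra generated by iterations $0,\dots,k-1$, so that $x_k$ and $\alpha_k$ are $\calF_k$-measurable. We define
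\[
\gamma:=\frac{\ginc}{\gdec},\qquad
p_0:=\frac{\ln(1/\gdec)}{\ln\gamma},\qquad
p:=\P\Big(\min_{d\in\calD}\xi^\T d<0\Big),
\]
where $\xi$ is a standard Gaussian vector in $\R^r$. For any $g\ne0$, the vector $P_kg$ is rotationally invariant and almost surely nonzero. Hence $p$ is the probability that some polling direction is a descent direction at a given nonstationary point. The quantity $p_0$ is the success rate that keeps the stepsize constant on a logarithmic scale.

\begin{assumption}
\label{as:f}
The function $f$ is continuously differentiable and bounded below. We set $\Delta:=f(x_0)-\inf f$.
\end{assumption}

\begin{assumption}
\label{as:p}
We have $p>p_0$. We set $\mu:=\min\{p_0,p-p_0\}\in(0,\frac12]$ and $J:=\lceil10/\mu\rceil$.
\end{assumption}

If $\calD=\{1,-1\}$, or more generally if $\calD$ is a positive spanning set, then $p=1$ and Assumption~\ref{as:p} always holds. The $(1+1)$ evolution strategy uses the Gaussian ensemble with $\calD=\{1\}$, $c=0$, $\amax=\infty$ and $\gdec=\ginc^{-1/4}$, so that $p=1/2$ and $p_0=1/5$.

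\subsection{Sufficient decrease and simple decrease}
\label{subsec:fail}

For $c>0$, every success lowers $f$ by an amount proportional to $c\alpha_k^2$, so there are few successes at large stepsizes. When $\nabla f$ is $L$-Lipschitz continuous, this argument gives an evaluation bound of order $n(L+c)^2c^{-1}\Delta\epsilon^{-2}$~\cite{GRVZ15,RR23}. The following elementary example shows that the factor $c^{-1}$ cannot be removed for arbitrary polling directions.

\begin{proposition}
\label{pr:lattice}
Let $c=0$, $x_0=0$ and $\alpha_0=\amax=1$. Suppose that every set $\{P_k^\T d: d\in\calD\}$ lies in $\mathbb Z^n$ and contains two opposite nonzero vectors. Then there is a bounded function with Lipschitz continuous gradient for which $\|\nabla f(x_k)\|\ge5$ for all $k$.
\end{proposition}

\begin{proof}
Let $a$ be a unit vector with rationally independent entries, and let
\[
f(x)=\sin(2\pi e_1^\T x)+\arctan(a^\T x).
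\]
On $\mathbb Z^n$, we have $f(x)=\arctan(a^\T x)$ and $\|\nabla f(x)\|\ge2\pi-1$. Moreover, $a^\T v\ne0$ for every nonzero $v\in\mathbb Z^n$. By induction, every iteration is successful, $\alpha_k=1$ and $x_k\in\mathbb Z^n$.
\end{proof}

Proposition~\ref{pr:lattice} applies to coordinate search, to the $1$-hashing matrices of~\cite{RR23} with $\calD=\{\pm e_1,\dots,\pm e_r\}$, and to two opposite unit directions when $n=1$. In these cases, adding to $f$ the squared distance to a large ball makes the level sets bounded without altering any prescribed number of initial iterations. Even for bounded level sets, there is thus no bound in terms of $n$, $L$, $\Delta$ and $\epsilon$. A result for $c=0$ has to use more than the angle between the polling directions and the gradient.

\section{Simple decrease in random subspaces}
\label{sec:main}

We first isolate two probabilistic properties and show that they imply a complexity bound. We then verify them for both ensembles and derive explicit rates. Assumptions~\ref{as:f} and~\ref{as:p} are in force throughout this section.

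\subsection{Suitable properties}
\label{subsec:prop}

Fix a tolerance $\epsilon>0$, a finite reference stepsize $\abar\in(0,\amax]$ and a reference decrease $s>0$. These quantities appear only in the analysis.

\begin{definition}
\label{de:flat}
A successful iteration $k$ is called
\begin{itemize}
\item \emph{long} if $\alpha_k\ge\abar/\gamma$;
\item \emph{flat} if $f(x_k)-f(x_{k+1})<s$ and $\|\nabla f(x_{k+1})\|>\epsilon$;
\item \emph{stalling} if it is long and flat, and the next successful iteration is flat and has index at most $k+J$.
\end{itemize}
We denote by $W_k$, $V_k$ and $Z_k$ the indicators that iteration $k$ is successful, long and stalling, respectively.
\end{definition}

\begin{definition}
\label{de:reg}
Algorithm~\ref{algo:ds} is \emph{$(\epsilon,\abar,s)$-regular} if, for every $k$,
\begin{align}
\P(W_k=1\mid\calF_k)&\ge p-\mu/10
\quad\text{whenever }\alpha_k\le\abar\text{ and }\|\nabla f(x_k)\|>\epsilon,\label{eq:P1}\\
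\P(Z_k=1\mid\calF_k)&\le\mu/10.\label{eq:P2}
\end{align}
\end{definition}

Property~\eqref{eq:P1} is the usual consequence of probabilistic descent. Property~\eqref{eq:P2} takes the place of sufficient decrease. It involves two successes because one may not be enough in the orthogonal case: the whole sphere of trial points can be a level set of $f$ on which the gradient is large.

\subsection{Complexity analysis}
\label{subsec:wcc}

We measure the distance from the stepsize to its reference value by
\[
\Psi(\alpha):=\frac{1}{\ln\gamma}\left|\ln\frac{\alpha}{\gdec\abar}\right|,
\qquad\text{and set}\qquad
Y_k:=\Psi(\alpha_{k+1})-\Psi(\alpha_k)-2V_k .
\]
A success changes $\Psi$ by at most $1-p_0$ in absolute value, and a failure by at most $p_0$. In particular, $Y_k\in[-3,1]$. Our first lemma shows that $\Psi$ decreases on average once long iterations are discounted.

\begin{lemma}
\label{le:drift}
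If~\eqref{eq:P1} holds, then $\E[Y_k\mid\calF_k]\le-0.9\mu$ whenever $\|\nabla f(x_k)\|>\epsilon$.
\end{lemma}

\begin{proof}
A long iteration always gives $Y_k\le(1-p_0)-2=-1-p_0$.

Suppose that $\alpha_k\ge\abar$. Every success is then long, and a failure gives $Y_k=-p_0$ because $\alpha_{k+1}\ge\gdec\abar$. Hence $Y_k\le-p_0\le-\mu$.

Suppose now that $\alpha_k<\abar$. A failure gives $Y_k\le p_0$. For a success that is not long, we have $\ginc\alpha_k<\gdec\abar\le\amax$, so that $Y_k=-(1-p_0)$. In all cases $Y_k\le p_0-W_k$, and~\eqref{eq:P1} yields $\E[Y_k\mid\calF_k]\le p_0-p+\mu/10\le-0.9\mu$.
\end{proof}

The next lemma counts the long iterations along any realization of the method.

\begin{lemma}
\label{le:count}
Suppose that $\|\nabla f(x_k)\|>\epsilon$ for all $k<N$. Then
\[
\sum_{k<N}V_k\le\frac{2\Delta}{s}+3+\frac{\mu N}{10}+\sum_{k<N}Z_k .
\]
\end{lemma}

\begin{proof}
A success with index $k<N-1$ that is not flat lowers $f$ by at least $s$. Since $f(x_k)$ is nonincreasing, at most $\Delta/s+1$ successes with index below $N$ are not flat.

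Let $k<N$ be a long iteration that is not stalling. It may be the last success with index below $N$, which accounts for one iteration. Otherwise, let $k'<N$ be the next success. Then either $k$ is not flat, or $k'$ is not flat, or $k'>k+J$. Each of the first two cases occurs at most $\Delta/s+1$ times. The third occurs at most $N/J\le\mu N/10$ times, because the intervals $[k,k')$ are disjoint.
\end{proof}

Together, these lemmas bound the time that the method can spend away from stationarity.

\begin{proposition}
\label{pr:wcc}
Suppose that Algorithm~\ref{algo:ds} is $(\epsilon,\abar,s)$-regular. Let $K$ be a stopping time such that $\|\nabla f(x_k)\|>\epsilon$ for all $k<K$, and let $\Phi_0:=\Psi(\alpha_0)+4\Delta/s+6$. Then $K$ is almost surely finite and
\begin{equation}
\label{eq:exp}
\E[\Psi(\alpha_K)]+\frac\mu2\,\E[K]\le\Phi_0 .
\end{equation}
Moreover, for every integer $N\ge6\Phi_0/\mu$,
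\begin{equation}
\label{eq:tail}
\P(K\ge N)\le\frac{12}{\mu}\exp\left(-\frac{\mu^3N}{2200}\right).
\end{equation}
\end{proposition}

\begin{proof}
Fix $N$ and let $K':=\min\{K,N\}$. The definition of $Y_k$ and Lemma~\ref{le:count} give
\begin{equation}
\label{eq:path}
0\le\Psi(\alpha_{K'})\le\Phi_0+0.2\mu K'+\sum_{k<K'}(Y_k+2Z_k).
\end{equation}
The event $\{k<K'\}$ belongs to $\calF_k$. By Lemma~\ref{le:drift} and~\eqref{eq:P2}, the last sum therefore has expectation at most $-0.7\mu\,\E[K']$. This proves~\eqref{eq:exp} with $K'$ in place of $K$. Letting $N\to\infty$ and using Fatou's lemma gives the first two claims.

For~\eqref{eq:tail}, redefine $Y_k:=-0.9\mu$ for $k\ge K$. By the Azuma--Hoeffding inequality, $\sum_{k<N}Y_k\le-0.8\mu N$ except with probability $\exp(-\mu^2N/800)$.

Next, $Z_k$ is $\calF_{k+J+1}$-measurable, so the same inequality applies within each residue class modulo $J+1$. Let $M:=\lceil N/(J+1)\rceil$. The first $M$ variables $Z_k$ of a class sum to at most $0.15\mu M$, except with probability $\exp(-\mu^2M/200)$. If this holds for all classes, then $\sum_{k<N}Z_k\le0.15\mu(N+J)$.

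Suppose that both estimates hold and that $K\ge N$. Then~\eqref{eq:path} yields
\[
0.3\mu N\le\Phi_0+0.3\mu J\le\Phi_0+3.15 .
\]
This is impossible, because $0.3\mu N\ge1.8\Phi_0$ and $\Phi_0\ge6$. Adding the exceptional probabilities and using $J+1\le11/\mu$ gives~\eqref{eq:tail}.
\end{proof}

\subsection{Gaussian and orthogonal subspaces}
\label{subsec:ens}

To verify regularity, we need to know how well $f$ is approximated by its linearization along a random direction. Let $v$ have the distribution of a polling direction $P_k^\T d$.

\begin{definition}
\label{de:omega}
For $\sigma>0$, the \emph{linearization error} $\omega(\sigma)\in[0,\infty]$ is the smallest number such that, for all $x\in\R^n$, $t\in(0,\sigma]$ and $u\in\{v,z\}$,
\begin{align*}
\E\left|f(x+tu)-f(x)-t\nabla f(x)^\T u\right|&\le t\,\omega(\sigma),\\
\E\left\|\nabla f(x+tu)-\nabla f(x)\right\|&\le\omega(\sigma).
\end{align*}
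\end{definition}

The function $\omega$ is nondecreasing. We begin with small stepsizes, for which the argument is classical.

\begin{lemma}
\label{le:small}
Let $\beta\in(0,1]$ and suppose that $\omega(\abar)+cn\abar\le\beta^2\epsilon$. Whenever $\alpha_k\le\abar$ and $\|\nabla f(x_k)\|>\epsilon$, we have $\P(W_k=1\mid\calF_k)\ge p-2m\beta$.
\end{lemma}

\begin{proof}
Condition on $\calF_k$ and write $g=\nabla f(x_k)$. For $d\in\calD$ and $v=P_k^\T d$, let
\[
R:=f(x_k+\alpha_kv)-f(x_k)-\alpha_kg^\T v+\tfrac c2\alpha_k^2\|v\|^2 .
\]
Since $\E\|v\|^2=n$, we have $\E|R|\le\beta^2\alpha_k\epsilon$, and thus $\P(|R|\ge\beta\alpha_k\epsilon)\le\beta$.

By rotational invariance, $\P(|g^\T v|\le\beta\epsilon)\le\P(|e_1^\T v|\le\beta)\le\beta$. Indeed, the density of $e_1^\T v$ is at most $1/\sqrt{2\pi}$, except in the orthogonal case with $n=2$, where the probability equals $\frac2\pi\arcsin(\beta/\sqrt2)\le\beta$.

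Outside an event of probability $2m\beta$, we therefore have $|R|<\alpha_k|g^\T v|$ for all $m$ directions. In that case, every direction with $g^\T v<0$ satisfies~\eqref{eq:dec}. Such a direction exists with probability $p$.
\end{proof}

The following lemma is the key step. It transfers information from one small scale $\sigma$ to all larger stepsizes, at which $f$ may be far from linear. The proof uses the familiar device of splitting a Gaussian vector into two independent parts.

\begin{lemma}
\label{le:anti}
Let $\beta\in(0,1]$ and suppose that $\omega(\sigma)\le\beta^2\epsilon$. For every $x\in\R^n$, every $\alpha\ge\sigma$ and every interval $I$ of length at most $\beta\sigma\epsilon$,
\[
\P\big(f(x+\alpha z)\in I\ \text{ and }\ \|\nabla f(x+\alpha z)\|>\epsilon\big)\le4\beta .
\]
\end{lemma}

\begin{proof}
The point $x+\alpha z$ has the same distribution as $y+\sigma z$, where $y=x+\sqrt{\alpha^2-\sigma^2}\,z'$ and $z'$ is an independent copy of $z$. It suffices to prove the bound conditionally on $y$.

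If $\|\nabla f(y)\|\le\epsilon/2$, the event implies $\|\nabla f(y+\sigma z)-\nabla f(y)\|>\epsilon/2$. By Markov's inequality, its probability is at most $2\beta^2$.

If $\|\nabla f(y)\|>\epsilon/2$, let $R:=f(y+\sigma z)-f(y)-\sigma\nabla f(y)^\T z$. Then $\P(|R|>\beta\sigma\epsilon)\le\beta$. When $|R|\le\beta\sigma\epsilon$, the event forces $\sigma\nabla f(y)^\T z$ into a fixed interval of length at most $3\beta\sigma\epsilon$. This variable is Gaussian with standard deviation at least $\sigma\epsilon/2$, so this happens with probability at most $6\beta/\sqrt{2\pi}<3\beta$.
\end{proof}

A direction drawn on a sphere cannot be split in this way. However, the sum of two such directions is dominated by a Gaussian vector, with constants that do not depend on the dimension.

\begin{lemma}
\label{le:two}
Let $n\ge2$, and let $v,v'$ be independent and uniform on the sphere of radius $\sqrt n$. Given $\alpha,\alpha'>0$, set $\hat\alpha:=\sqrt{\alpha^2+\alpha'^2}$ and $\lambda:=2\alpha\alpha'/\hat\alpha^2\in(0,1]$. For every Borel set $A\subset\R^n$ and every $\eta\in(0,1)$,
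\[
\P(\alpha v+\alpha'v'\in A)\le\eta+\frac{4}{\lambda\eta^3}\,\P(\hat\alpha z\in A).
\]
\end{lemma}

\begin{proof}
Both vectors are rotationally invariant, so it suffices to compare the distributions of their squared norms. After division by $n\hat\alpha^2$, these are $1+\lambda t$ and $\|z\|^2/n$, where $t:=v^\T v'/n$ is distributed as the first coordinate of a uniform unit vector.

Projecting that unit vector on its first two coordinates shows that $|t|$ is stochastically smaller than $|\cos\theta|$, with $\theta$ uniform on $[0,2\pi]$. Hence
\[
\P(|t|>1-\eta^2)\le\tfrac2\pi\arccos(1-\eta^2)\le\eta .
\]
The density of $t$ is $c_n(1-t^2)^{(n-3)/2}$, with $c_n\le\sqrt{n/(2\pi)}$. At a point $q=1+\lambda t$ with $|t|\le1-\eta^2$, we have $1-t^2\ge\eta^2$, so the density of $1+\lambda t$ is at most
\[
\frac{1}{\lambda\eta^3}\sqrt{\frac{n}{2\pi}}\,(1-t^2)^{n/2}.
\]
With $h:=n/2\ge1$, the density of $\|z\|^2/n$ at $q$ is $h^hq^{h-1}e^{-hq}/\Gamma(h)$. By Stirling's bound $\Gamma(h)\le\sqrt{2\pi/h}\,(h/e)^he^{1/12}$ and $q\le2$, it is at least
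\[
\frac14\sqrt{\frac{n}{2\pi}}\,\big(qe^{1-q}\big)^{n/2}.
\]
Finally, $qe^{1-q}=(1+\lambda t)e^{-\lambda t}\ge(1+\lambda t)(1-\lambda t)\ge1-t^2$. The ratio of the two densities is thus at most $4/(\lambda\eta^3)$ at all such points, which proves the claim.
\end{proof}

We can now state the main result. Define
\begin{equation}
\label{eq:beta}
\beta:=\begin{cases}\mu/(40m)&\text{(Gaussian)},\\[2pt] \lambda_0\eta^4/16&\text{(orthogonal)},\end{cases}
\qquad
\eta:=\frac{\mu}{20Jm^2},\qquad
\lambda_0:=\min\{\gdec^J,\ginc^{-1}\}.
\end{equation}
These constants depend only on $\calD$, $\ginc$ and $\gdec$. Let $K_\epsilon$ be the first index $k$ such that $\|\nabla f(x_k)\|\le\epsilon$.

\begin{theorem}
\label{th:main}
Let Assumptions~\ref{as:f} and~\ref{as:p} hold, and run Algorithm~\ref{algo:ds} with either ensemble and any $c\ge0$. Let $\epsilon>0$, and let $\abar\in(0,\amax]$ be any finite number such that
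\begin{equation}
\label{eq:abar}
\omega(\abar)+cn\abar\le\beta^2\epsilon .
\end{equation}
Then the algorithm is $(\epsilon,\abar,s)$-regular with $s=\beta\abar\epsilon/(2\gamma)$. Moreover,
\[
\E[K_\epsilon]\le\frac{2\Phi}{\mu},
\qquad\text{where}\qquad
\Phi:=\frac{8\gamma\Delta}{\beta\abar\epsilon}+\frac{|\ln(\alpha_0/\abar)|}{\ln\gamma}+7,
\]
and $\P(K_\epsilon\ge N)\le12\mu^{-1}\exp(-\mu^3N/2200)$ for every integer $N\ge6\Phi/\mu$.
\end{theorem}

\begin{proof}
For both ensembles $2m\beta\le\mu/10$, so~\eqref{eq:P1} follows from Lemma~\ref{le:small}.

To prove~\eqref{eq:P2}, condition on $\calF_k$ and set $\sigma:=\abar/\gamma$. We may assume that $\alpha_k\ge\sigma$, since otherwise $Z_k=0$. Let
\[
A:=\big\{w\in\R^n:\ f(x_k)-2s<f(x_k+w)\le f(x_k),\ \ \|\nabla f(x_k+w)\|>\epsilon\big\}.
\]
As $2s=\beta\sigma\epsilon$ and $\omega(\sigma)\le\beta^2\epsilon$, Lemma~\ref{le:anti} gives
\begin{equation}
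\label{eq:A}
\P(\alpha z\in A)\le4\beta\qquad\text{for all }\alpha\ge\sigma .
\end{equation}

In the Gaussian case, $Z_k=1$ implies that $\alpha_kP_k^\T d\in A$ for some $d\in\calD$. By~\eqref{eq:A}, this has probability at most $4m\beta=\mu/10$.

In the orthogonal case, suppose that $Z_k=1$ and that the next success has index $k+j$, where $1\le j\le J$. Its stepsize is $\alpha'_j:=\gdec^{j-1}\min\{\ginc\alpha_k,\amax\}$, which is $\calF_k$-measurable. Since both successes are flat,
\begin{equation}
\label{eq:pair}
\alpha_kP_k^\T d+\alpha'_jP_{k+j}^\T d'\in A
\end{equation}
for some $d,d'\in\calD$. Now fix $(j,d,d')$, and consider the event~\eqref{eq:pair} without conditioning on the outcome of any poll. The vectors $P_k^\T d$ and $P_{k+j}^\T d'$ are independent and uniform on the sphere. We apply Lemma~\ref{le:two} with the stepsizes $\alpha_k$ and $\alpha'_j$, for which $\hat\alpha\ge\sigma$ and
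\[
\lambda\ge\min\{\alpha_k/\alpha'_j,\ \alpha'_j/\alpha_k\}\ge\lambda_0 .
\]
Together with~\eqref{eq:A}, it shows that~\eqref{eq:pair} has probability at most $\eta+16\beta/(\lambda_0\eta^3)=2\eta$. A union bound over the $Jm^2$ triples gives $\P(Z_k=1\mid\calF_k)\le2Jm^2\eta=\mu/10$.

The bounds on $K_\epsilon$ follow from Proposition~\ref{pr:wcc}, because $\Phi_0\le\Phi$.
\end{proof}

\begin{remark}
\label{re:rule}
The proofs use only two facts about the acceptance rule: accepted points do not increase $f$, and an iteration is successful whenever some direction satisfies~\eqref{eq:dec}. Ties may therefore be accepted, as is customary in evolution strategies. The capped threshold used in the experiments of~\cite{RR23} is also covered.
\end{remark}

\begin{remark}
\label{re:sharp}
The threshold in Assumption~\ref{as:p} is sharp. Let $p<p_0$ and $c=0$. On a nonconstant affine function, the $W_k$ are independent with mean $p$, so $\alpha_k$ decays geometrically and $\sum_k\alpha_k\|P_k\|<\infty$ almost surely. With probability at least $1/2$, all trial points then remain in a sufficiently large ball. The method thus fails with that probability on any objective that agrees with the affine function on this ball. See~\cite{HZ26} for a study of non-convergence in probabilistic direct search.
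\end{remark}

\subsection{Evaluation complexity results}
\label{subsec:eval}

The algorithm does not depend on $\abar$, so Theorem~\ref{th:main} holds for all admissible values at once. To obtain rates, it remains to estimate $\omega$.

\begin{lemma}
\label{le:omega}
The linearization error satisfies the following bounds.
\begin{enumerate}
\item[(i)] If $\|\nabla f(x)-\nabla f(y)\|\le L\|x-y\|^\nu$ for all $x,y$, where $\nu\in(0,1]$, then $\omega(\sigma)\le Ln^{(1+\nu)/2}\sigma^\nu$.
\item[(ii)] If $\nabla f$ is uniformly continuous, then $\omega(\sigma)\to0$ as $\sigma\to0$.
\item[(iii)] If $f$ is twice continuously differentiable and $\|\nabla^2f(x)\|_*\le\tau$ for all $x$, then $\omega(\sigma)\le2\tau\sigma$ for the Gaussian ensemble.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be a nondecreasing modulus of continuity of $\nabla f$. Taylor's formula gives
\[
\omega(\sigma)\le\max_{u\in\{v,z\}}\E\big[\max\{1,\|u\|\}\,\rho(\sigma\|u\|)\big],
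\]
and the two expectations in Definition~\ref{de:omega} are bounded separately by $t\,\E[\|u\|\rho(\sigma\|u\|)]$ and $\E[\rho(\sigma\|u\|)]$. Part (i) follows from these two bounds, Jensen's inequality and $\E\|u\|^2=n$. In part (ii), the smallest modulus $\rho$ is subadditive, so it grows at most linearly, and dominated convergence applies.

For (iii), fix $x$ and let $h(y):=f(x+y)-f(x)-\nabla f(x)^\T y$ and $h_t(y):=\E[h(y+tz)]$. By the heat equation,
\[
h_t(y)=h(y)+\frac12\int_0^{t^2}\E\big[\operatorname{tr}\nabla^2h(y+\sqrt\theta z)\big]\,d\theta .
\]
The integrand is bounded by $\tau$. Its gradient in $y$ equals $\theta^{-1/2}\E[z\operatorname{tr}\nabla^2h(y+\sqrt\theta z)]$, which has norm at most $\tau\theta^{-1/2}$. Since $h(0)=0$ and $\nabla h(0)=0$, we obtain
\[
|\E[h(tz)]|\le\tau t^2/2,\qquad\|\E[\nabla h(tz)]\|\le\tau t .
\]
We now use the Gaussian Poincar\'e inequality $\operatorname{Var}(F(z))\le\E\|\nabla F(z)\|^2$~\cite[Theorem 3.20]{BLM13}. Apply it to each component of $\nabla h(tz)$, noting that the Frobenius norm of $\nabla^2h$ is at most $\tau$. This gives $\E\|\nabla h(tz)\|^2\le2\tau^2t^2$. Applying it to $h(tz)$ then gives $\operatorname{Var}(h(tz))\le2\tau^2t^4$. Hence $\E|h(tz)|\le(\frac12+\sqrt2)\tau t^2$ and $\E\|\nabla h(tz)\|\le\sqrt2\,\tau t$.
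\end{proof}

Let $N_\epsilon\le1+mK_\epsilon$ be the number of evaluations needed to reach $x_{K_\epsilon}$. In the next two results, we take $\amax=\infty$ for brevity; otherwise $\abar$ must be capped at $\amax$. The constants in $\calO(\cdot)$ depend only on $\calD$, $\ginc$, $\gdec$ and, where it appears, $\nu$.

\begin{corollary}
\label{co:nonconvex}
Let Assumptions~\ref{as:f} and~\ref{as:p} hold, and write $\ell:=1+|\ln(\alpha_0/\abar)|$.
\begin{enumerate}
\item[(i)] If $\nabla f$ is $L$-Lipschitz continuous and $c\ge0$, then, with $\abar=\beta^2\epsilon/(n(L+c))$,
\[
\E[N_\epsilon]=\calO\big(n(L+c)\Delta\epsilon^{-2}+\ell\big).
\]
\item[(ii)] If $\nabla f$ is H\"older continuous as in Lemma~\ref{le:omega}(i) and $c=0$, then, with $\abar=\big(\beta^2\epsilon/(Ln^{(1+\nu)/2})\big)^{1/\nu}$,
\[
\E[N_\epsilon]=\calO\big(n^{\frac{1+\nu}{2\nu}}L^{\frac1\nu}\Delta\,\epsilon^{-\frac{1+\nu}{\nu}}+\ell\big).
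\]
\item[(iii)] In the setting of Lemma~\ref{le:omega}(iii), if $c=0$, then, with $\abar=\beta^2\epsilon/(2\tau)$,
\[
\E[N_\epsilon]=\calO\big(\tau\Delta\epsilon^{-2}+\ell\big).
\]
\item[(iv)] If $\nabla f$ is uniformly continuous, then $\liminf_k\|\nabla f(x_k)\|=0$ almost surely.
\end{enumerate}
The bounds in (i)--(iii) also hold with the exponential tail given in Theorem~\ref{th:main}.
\end{corollary}

\begin{proof}
In (i)--(iii), the stated $\abar$ satisfies~\eqref{eq:abar} by Lemma~\ref{le:omega}. In (iv), some $\abar$ satisfies~\eqref{eq:abar} for each $\epsilon>0$. We apply Theorem~\ref{th:main} to the run started at each index $k$, for a sequence of tolerances tending to zero.
\end{proof}

Part (i) is the bound~\eqref{eq:intro}. The estimate recalled in Section~\ref{subsec:fail} reaches the order $nL\Delta\epsilon^{-2}$ only when $c$ is comparable to the unknown constant $L$, whereas here every $c\in[0,L]$ does. In part (iii), $\tau\le nL$ always holds, and $\tau$ can be bounded independently of $n$ when the Hessian spectrum decays. Bounds of this type were obtained in~\cite{YYFL23} for gradient-free methods with tuned stepsizes.

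The same analysis gives rates on the objective value.

\begin{corollary}
\label{co:convex}
Let Assumptions~\ref{as:f} and~\ref{as:p} hold with $c=0$. Suppose that $\omega(\sigma)\le\Lambda\sigma$ for all $\sigma$; by Lemma~\ref{le:omega}, one can take $\Lambda=nL$ or $\Lambda=2\tau$. Given $\epsilon\in(0,\Delta)$, let $q:=\lceil\log_2(\Delta/\epsilon)\rceil$, and let $T$ be the first index with $f(x_T)-\inf f\le\epsilon$.
\begin{enumerate}
\item[(i)] If $\|\nabla f(x)\|^2\ge2\kappa(f(x)-\inf f)$ for all $x$, where $\kappa>0$, then
\[
\E[T]=\calO\left(\left(1+\frac\Lambda\kappa\right)q+\left|\ln\frac{\alpha_0\Lambda}{\sqrt{\kappa\Delta}}\right|\right).
\]
\item[(ii)] If $f$ is convex and every $x$ with $f(x)\le f(x_0)$ is within distance $R$ of a minimizer, then
\[
\E[T]=\calO\left(\frac{\Lambda R^2}{\epsilon}+q+\left|\ln\frac{\alpha_0\Lambda R}{\Delta}\right|\right).
\]
\end{enumerate}
\end{corollary}

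\begin{proof}
Let $\Delta_j:=2^{-j}\Delta$, and let $T_j$ be the first index with $f(x_{T_j})-\inf f\le\Delta_j$. Then $T_0=0$ and $T\le T_q$. For $k<T_j$, we have $\|\nabla f(x_k)\|>\epsilon_j$, where $\epsilon_j:=\sqrt{2\kappa\Delta_j}$ in case (i) and $\epsilon_j:=\Delta_j/R$ in case (ii). Let $\Psi_j$ be the potential associated with $\abar_j:=\beta^2\epsilon_j/\Lambda$.

The matrices drawn from iteration $T_{j-1}$ onwards are independent of the past. We can thus apply Theorem~\ref{th:main} and~\eqref{eq:exp} to the run started there, whose initial gap is at most $2\Delta_j$. This gives
\[
\E[\Psi_j(\alpha_{T_j})]+\frac\mu2\,\E[T_j-T_{j-1}]\le\E[\Psi_j(\alpha_{T_{j-1}})]+\frac{16\gamma\Lambda\Delta_j}{\beta^3\epsilon_j^2}+6 .
\]
Since $|\Psi_{j+1}-\Psi_j|\le\ln2/\ln\gamma$, the potentials telescope up to $\calO(q)$ when we sum over $j=1,\dots,q$. Finally, $\sum_j\Delta_j/\epsilon_j^2$ equals $q/(2\kappa)$ in case (i), and is at most $4R^2/\epsilon$ in case (ii).
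\end{proof}

Part (i) extends the linear rates of~\cite{AAGM22,MFSA24} for strongly convex functions to all smooth functions that satisfy the Polyak--\L{}ojasiewicz inequality, in every dimension. When $c=0$, the iterates do not change if $f$ is replaced by $\phi\circ f$ with $\phi$ strictly increasing. All the above guarantees on $f$ therefore remain valid when only $\phi\circ f$ is observed, even if $\phi$ is unknown and discontinuous.

\begin{remark}
\label{re:cov}
In the Gaussian case, the directions may depend on the history of the run. Let $c=0$ and suppose that the method polls along $B_kP_k^\T d$, where $B_k\in\R^{n\times n}$ is $\calF_k$-measurable with singular values in $[1,\chi]$. Our verification of~\eqref{eq:P1} and~\eqref{eq:P2} involves a single iteration, so it can be applied to $y\mapsto f(x_k+B_ky)$. This change of variables does not decrease gradient norms, and it multiplies $L$ and $\tau$ by at most $\chi^2$. Corollary~\ref{co:nonconvex}(i) and (iii) thus hold with $\chi^2L$ and $\chi^2\tau$. This covers any covariance adaptation with bounded spectrum.
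\end{remark}

\section{A deterministic counterpart under sufficient decrease}
\label{sec:det}

Randomization is usually credited with reducing the dimension dependence of direct search from $n^2$ to $n$. The factor $n^2$ cannot be improved in the standard analysis based on positive spanning sets~\cite{DVZ16}. It also appears in the analysis of coordinate line searches~\cite{BKLL24}, and it remains the reference for deterministic direct search~\cite{CSS26}. We show here that it is not intrinsic. Algorithm~\ref{algo:cs} is a standard coordinate search that keeps one stepsize per coordinate.

\begin{algorithm}[h!]
\DontPrintSemicolon
\textbf{Inputs}: $x=x_0\in\R^n$, $c>0$, stepsizes $a_1=\dots=a_n=\alpha_0>0$.\;
\For{$t=0,1,\dots$}{
\For{$i=1,\dots,n$}{
As long as one of the points $x\pm a_ie_i$ has a value below $f(x)-\frac c2a_i^2$, move $x$ to that point and double $a_i$.\;
Halve $a_i$.\;
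}}
\caption{Coordinate search with individual stepsizes.\label{algo:cs}}
\end{algorithm}

The difficulty is that the partial derivatives are tested at different points. We control this effect with the dyadic argument of Rademacher and Menshov, which Cheung and Cole~\cite{CC16} used for cyclic coordinate descent with exact derivatives.

\begin{lemma}
\label{le:rm}
Let $\nabla f$ be $L$-Lipschitz continuous, let $y_0,w\in\R^n$, and set $y_i:=y_{i-1}+w_ie_i$ for $i=1,\dots,n$. Then
\[
\Big(\sum_{i=1}^n|\partial_if(y_i)-\partial_if(y_0)|^2\Big)^{1/2}\le L\log_2(2n)\,\|w\| .
\]
\end{lemma}

\begin{proof}
Let $i(l):=2^l\lfloor i/2^l\rfloor$. The $i$-th difference is the sum over $l=0,\dots,\lfloor\log_2n\rfloor$ of
\[
b_i^l:=\partial_if(y_{i(l)})-\partial_if(y_{i(l+1)}).
\]
Fix $l$. If $b_i^l\neq0$, then $i(l+1)=j$ and $i(l)=j+2^l$ for some multiple $j$ of $2^{l+1}$. The indices $i$ that share the same $j$ contribute at most
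\[
\|\nabla f(y_{j+2^l})-\nabla f(y_j)\|^2\le L^2\sum_{j<i\le j+2^l}w_i^2
\]
to $\|b^l\|^2$. These ranges are disjoint, so $\|b^l\|\le L\|w\|$. The triangle inequality over $l$ concludes the proof.
\end{proof}

\begin{theorem}
\label{th:det}
Let Assumption~\ref{as:f} hold, and let $\nabla f$ be $L$-Lipschitz continuous. Define
\[
B:=\tfrac43\left(8\Delta/c+n\alpha_0^2\right),\qquad H:=\tfrac12(L+c)+L\log_2(2n).
\]
Then Algorithm~\ref{algo:cs} reaches a point with $\|\nabla f(x)\|\le\epsilon$ after at most
\[
1+4nH^2B\epsilon^{-2}+n\log_2(B/\alpha_0^2)
\]
evaluations. For $\alpha_0=n^{-1/2}$ and fixed $L,c,\Delta$, this is $\calO(n\ln^2(2n)\,\epsilon^{-2})$ for $\epsilon\le1$.
\end{theorem}

\begin{proof}
Since $f$ is bounded below, the visit to coordinate $i$ in sweep $t$ consists of a finite number $j_{t,i}$ of successful polls followed by one failure. Let $b_{t,i}$ be the stepsize of that failure, and set $b_{-1,i}:=2\alpha_0$. Then $b_{t,i}=2^{j_{t,i}-1}b_{t-1,i}$, and the displacement during the visit has length at most $b_{t,i}$.

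If $j_{t,i}\ge1$, the last success lowers $f$ by at least $cb_{t,i}^2/8$. Otherwise $b_{t,i}^2=b_{t-1,i}^2/4$. The sum $S$ of the $b_{t,i}^2$ over any number of initial sweeps thus satisfies $S\le8\Delta/c+S/4+n\alpha_0^2$, that is, $S\le B$.

Let $y_0$ be the point at the start of sweep $t$, and $y_i$ the point at the end of the $i$-th visit. The failed poll at $y_i$ implies $|\partial_if(y_i)|\le\frac12(L+c)b_{t,i}$. By Lemma~\ref{le:rm},
\[
\|\nabla f(y_0)\|^2\le H^2\sum_{i=1}^nb_{t,i}^2 .
\]
Hence the number $K$ of sweeps before the first one that starts with gradient norm at most $\epsilon$ is at most $H^2B\epsilon^{-2}$. During these sweeps, coordinate $i$ is polled
\[
\sum_{t<K}(j_{t,i}+1)=2K+\log_2\frac{b_{K-1,i}}{2\alpha_0}\le2K+\frac12\log_2\frac{B}{\alpha_0^2}
\]
times, and each poll costs at most two evaluations.
\end{proof}

Table~\ref{tab:summary} places these results next to the earlier ones.

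\begin{table}[h!]
\centering
{\small
\begin{tabular}{l|cc}
\hline
Polling directions & Sufficient decrease & Simple decrease\\ \hline
Coordinates, common stepsize & $n^2$ \cite{Vic13} & no bound (Prop.~\ref{pr:lattice})\\
Coordinates, individual stepsizes & $n\ln^2n$ (Thm.~\ref{th:det}) & not studied here\\
Gaussian or orthogonal subspaces & $n$ \cite{GRVZ15,RR23} & $n$ (Cor.~\ref{co:nonconvex})\\ \hline
\end{tabular}}
\caption{Factor multiplying $\epsilon^{-2}$ in the evaluation bounds for functions with Lipschitz continuous gradient.}
\label{tab:summary}
\end{table}

\section{Conclusion}
\label{sec:conc}

We have shown that direct search in Gaussian or orthogonal subspaces needs neither a mesh nor a sufficient decrease condition. With simple decrease, it matches the best known evaluation bound for direct search, and it adapts to the smoothness, curvature and growth of the objective. Together with Proposition~\ref{pr:lattice} and Theorem~\ref{th:det}, this changes the picture of what randomization contributes. Most of the gain in the dimension can be obtained deterministically, whereas continuous random directions are what make the simplest acceptance rule safe.

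We have not optimized the constants, which are very large for the orthogonal ensemble, and we do not prove matching lower bounds. The critical case $p=p_0$ is not covered. It also remains open whether the same unmodified method reaches approximate second-order stationary points in polynomial time, and whether the anti-concentration argument extends to strategies that accept increases of the objective.

\end{document}
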